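\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Sharpness of the Baillieul--Byrnes Bound\\ for Coupled Oscillator Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baillieul and Byrnes showed in 1982 that a network of $n$ sinusoidally coupled oscillators has at most $\binom{2n-2}{n-1}$ isolated complex fixed points. To our knowledge, it was known only for $n\le 3$ that so many can be real. We show that this also happens for $n=4$: there are Kuramoto networks with positive weights, arbitrarily close to the uniform one, that have twenty fixed points. We then show that for every $n$ the bound is sharp up to an arbitrarily small perturbation. We give an exactly solvable network with phase shifts in which all complex solutions merge into one real fixed point, and we prove that an arbitrarily weak perturbation, in which the amplitudes respond to the phases, splits this point into $\binom{2n-2}{n-1}$ nondegenerate real ones. The proof turns the fixed point equations into a prescribed Wronskian and applies real Schubert calculus. For strictly constant amplitudes and $n\ge5$ the question remains open.
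\end{abstract}

\section{Introduction}

Let $G$ be a connected graph on $n$ vertices, and consider the system
\begin{equation}\label{eq:model}
  \frac{d\theta_j}{dt}=\omega_j+\sum_{k\ne j}\delta_{jk}\sin(\theta_k-\theta_j+\alpha_{jk}).
\end{equation}
The weights $\delta_{jk}=\delta_{kj}$ vanish off the edges of $G$, the phase shifts satisfy $\alpha_{jk}=-\alpha_{kj}$, and $\sum_j\omega_j=0$. Without phase shifts this is the Kuramoto model. The linearization at a fixed point is a graph Laplacian with weights of either sign, and Bronski, DeVille and Ferguson~\cite{BDF} showed that its index can be obtained from a matrix on the cycle space of $G$. Their theorem classifies a fixed point once it has been found. We ask how many fixed points there can be to classify.

If $G$ is a tree, the frequencies determine the sine of the angle across every edge, and so there are at most $2^{n-1}$ fixed points. Cycles allow more: three identical oscillators on a triangle have six. For an arbitrary graph, the classical result of Baillieul and Byrnes~\cite{BB} is that the number of nondegenerate fixed points is at most
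\begin{equation}\label{eq:BB}
  B_n:=\binom{2n-2}{n-1}.
\end{equation}
Their argument counts complex solutions of a polynomial system, and for a generic complete graph that count is exact. Only the real solutions are states of the network, however. The edge and the triangle attain $B_2=2$ and $B_3=6$. Whether $B_n$ can be attained for any larger $n$ is a long-standing question; see~\cite{MMN,CHHM}.

This paper gives two answers. The first is that $B_4=20$ is attained by an ordinary Kuramoto network with positive weights. The second is that for \emph{every} $n$ the number $B_n$ is attained by arbitrarily small analytic perturbations of a single network of the form~\eqref{eq:model}, a network which itself has only one fixed point, real or complex. Thus no upper bound smaller than~\eqref{eq:BB} can survive the small terms that are dropped when~\eqref{eq:model} is derived from a physical system.

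\subsection{Connection to power networks}

The fixed point equations of~\eqref{eq:model} are the power flow equations of a lossless grid whose voltage magnitudes are held constant, with the $\alpha_{jk}$ representing phase-shifting transformers. This was the setting of~\cite{BB}. The bound was extended to variable magnitudes by Li, Sauer and Yorke~\cite{LSY}; see~\cite{CMMN} for a comparison of the algebraic formulations. In this language, our perturbation adds weak ordinary lines and lets each voltage magnitude depend weakly on the reactive power sent into the phase-shifting lines.

Most later work concerns special networks. Smaller complex counts for sparse graphs are studied in~\cite{MMN,CDM}, and for coupling matrices of rank one in~\cite{CHHM}. Four oscillators with equal weights have at most ten isolated real fixed points~\cite{HHS}. Lindberg, Zachariah, Boston and Lesieutre~\cite{LZBL} showed that the complex count for a ring is attained by real solutions. For four oscillators their computations reach eighteen real solutions, which is the largest earlier count that we know of. The fixed points whose angle differences are all below $\pi/2$ can be counted by winding numbers~\cite{DCJ,MTW,JHSB}, but they are only a part of the total. Table~\ref{tab:counts} compares some of these numbers.

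\begin{table}[ht]
\centering
\caption{Numbers of real fixed points attained by Kuramoto networks, and the upper bound}
\label{tab:counts}
\medskip
\begin{tabular}{|c||c|c|c|c|}\hline
$n$ & Tree & Ring & Corollary~\ref{cor:growth} & $B_n$\\\hline\hline
3 & 4 & 6 & 6 & 6\\\hline
4 & 8 & 12 & 20 & 20\\\hline
7 & 64 & 140 & 400 & 924\\\hline
10 & 512 & 1260 & 8000 & 48620\\\hline
\end{tabular}
\end{table}

\section{Summary of Results}

We first fix terminology, then state the two theorems and outline why they hold. The proofs are in Section~\ref{sec:proofs}.

\subsection{Definitions}

Throughout, $d=n-1$, so that $B_n=\binom{2d}{d}$.

\begin{define}
A {\bf network} is a system of the form~\eqref{eq:model}, and a {\bf Kuramoto network} is one with all $\alpha_{jk}=0$. Fixed points are always counted modulo the rotations $\theta\mapsto\theta+t\1$. A fixed point of a rotation-invariant vector field is {\bf nondegenerate} if the kernel of the Jacobian is spanned by $\1$. For a network the Jacobian is symmetric, and the number of its positive eigenvalues is the {\bf unstable dimension}.
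\end{define}

\begin{define}\label{def:complex}
In terms of $z_j=e^{i\theta_j}$, the fixed points of a network are the solutions in $\C\P^d$ of the $2d$ Hermitian equations
\begin{equation}\label{eq:herm}
  \bar z_jz_j=\bar z_nz_n,\qquad
  \omega_j\bar z_nz_n+\sum_{k\neq j}\delta_{jk}\Im\bigl(e^{i\alpha_{jk}}\bar z_jz_k\bigr)=0,\qquad j=1,\dots,d.
\end{equation}
Replacing $\bar z$ by an independent vector $w$ gives $2d$ bilinear equations on $\C\P^d\times\C\P^d$. Their solutions are the {\bf complex fixed points}.
\end{define}

\begin{define}\label{def:cauchy}
Let $c_1,\dots,c_n>0$, $\sum_j\omega_j=0$ and $\eps\in\R$. Consider phases $\theta_j$ and amplitudes $r_j$ governed by
\begin{align}
  \frac{d\theta_j}{dt}&=\omega_j+\sum_{k\ne j}r_jr_k\left(\frac{\cos(\theta_k-\theta_j)}{k-j}+\eps\,\frac{\sin(\theta_k-\theta_j)}{(k-j)^2}\right),\label{eq:phase}\\
  r_j^2&=c_j+\eps\sum_{k\ne j}r_jr_k\,\frac{\sin(\theta_k-\theta_j)}{k-j}.\label{eq:amp}
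\end{align}
When $\eps=0$ we have $r_j=\sqrt{c_j}$, and~\eqref{eq:phase} is the network with
\[
  \delta_{jk}=\frac{\sqrt{c_jc_k}}{|k-j|},\qquad \alpha_{jk}=\frac\pi2\sgn(k-j).
\]
We call it the {\bf Cauchy network}. Fix a positive vector $c^0$. By the implicit function theorem and the compactness of the torus, for $(\eps,c)$ near $(0,c^0)$ and every $\theta$ the equations~\eqref{eq:amp} have exactly one solution $r$ in a fixed neighborhood of $(\sqrt{c^0_j})_j$. It is rotation invariant, and analytic in $(\theta,\eps,c)$. Substituting it in~\eqref{eq:phase} gives a vector field on the torus, the {\bf perturbed Cauchy network}.
\end{define}

\subsection{Theorems}

\begin{thm}\label{thm:four}
Consider the Kuramoto network on the vertices $0,1,2,3$ with
\begin{equation}\label{eq:weights}
  \delta_{0j}=1+\eps^2+j\eps^3,\qquad \delta_{kl}=1-\eps^2+j\eps^3\qquad\text{for }\{j,k,l\}=\{1,2,3\},
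\end{equation}
and $\omega=\tfrac12\eps^3(3,-1,-1,-1)$. For all sufficiently small $\eps>0$ it has exactly $B_4=20$ fixed points, all nondegenerate. The numbers of those with unstable dimension $0,1,2,3$ are $1,4,9,6$.
\end{thm}

By nondegeneracy, the conclusion holds on an open set of weights and frequencies. Changing the signs of all weights and frequencies reverses time, so four repulsively coupled oscillators can have six stable states.

\begin{cor}\label{cor:growth}
Write $n-1=3q+s$ with $s\in\{0,1,2\}$. There is a Kuramoto network on $n$ vertices, with all weights positive, that has at least $20^qB_{s+1}$ nondegenerate fixed points.
\end{cor}

The second theorem covers every $n$.

\begin{thm}\label{thm:all}
For every $n\ge2$ there are parameters $c(\eps)$ and $\omega(\eps)$, polynomial in $\eps$ and with $c_j(0)>0$, that have the following properties.
\begin{enumerate}
\item The Cauchy network with parameters $c(0),\omega(0)$ has exactly one complex fixed point. It is real and has multiplicity $B_n$.
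\item For all sufficiently small $\eps\neq0$, the perturbed Cauchy network with parameters $c(\eps),\omega(\eps)$ has exactly $B_n$ fixed points, all nondegenerate.
\end{enumerate}
As $\eps\to0$, the vector field in the second statement converges, with all its derivatives, to the one in the first.
\end{thm}

\begin{remark}
A zero of multiplicity $\mu$ splits into at most $\mu$ zeros under a small smooth perturbation~\cite{AGV}. So if a network has finitely many complex fixed points, no small perturbation of it has more than $B_n$ fixed points. Theorem~\ref{thm:all} says that this maximum is reached for each $n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:all} uses phase shifts, and for $\eps\ne0$ its amplitudes are not exactly constant. It therefore does not decide whether~\eqref{eq:model} itself attains $B_n$ when $n\ge5$, and we do not know the answer. For that problem we prove only that the exponential growth rate lies between $20^{1/3}\approx2.714$ and $4$.
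\end{remark}

Both proofs start from a very degenerate network and unfold it. For four identical oscillators, the states with $\sum e^{i\theta_j}=0$ form three circles which cross at three points. The perturbation~\eqref{eq:weights} leaves two fixed points on each circle and creates three near each crossing, and five isolated fixed points persist.

For general $n$ we encode a state by a complex polynomial $p$ of degree $d$. The fixed point equations of the Cauchy network then prescribe $|p|^2$ on the real line, and the most degenerate choice is $|p|^2=x^{2d}$. The perturbation replaces $|p|^2$ by a multiple of the Wronskian of the real and imaginary parts of $e^{ix/\eps}p$. This splits the degenerate point into $d+1$ real points, which come from the Pad\'e approximants of the exponential function. Near each of them the equations reduce to prescribing the Wronskian of two polynomials, and for that problem it is known that all solutions can be made real~\cite{Sottile,EG,MTV}.

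\section{Small Examples}\label{sec:small}

\subsection{The edge and the triangle}\label{sec:triangle}

Take equal weights, no shifts and $\omega=0$. A single edge has the fixed points $(0,0)$ and $(0,\pi)$. The triangle has the synchronous state, three states with one oscillator opposite to the other two, and two states with angle differences $2\pi/3$. The reduced determinant of a Laplacian on a triangle with weights $\gamma_1,\gamma_2,\gamma_3$ is a nonzero multiple of $\gamma_1\gamma_2+\gamma_2\gamma_3+\gamma_3\gamma_1$. This equals $3$, $-1$ and $3/4$ in the three cases, so all six fixed points are nondegenerate.

\subsection{Four identical oscillators}\label{sec:K4}

For the vertices $0,1,2,3$ we use coordinates $\psi_1,\psi_2,\psi_3$ in which
\begin{equation}\label{eq:psi}
  \theta_0-\theta_j=\psi_k+\psi_l,\qquad \theta_k-\theta_l=\psi_k-\psi_l,\qquad \{j,k,l\}=\{1,2,3\}.
\end{equation}
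Two points of $(\R/2\pi\mathbb Z)^3$ describe the same state exactly when they agree or differ by $(\pi,\pi,\pi)$. With unit weights and $\omega=0$, the flow is the gradient of $\sum_{j<k}\cos(\theta_j-\theta_k)=2U_0$, where
\[
  U_0(\psi)=\cos\psi_2\cos\psi_3+\cos\psi_1\cos\psi_3+\cos\psi_1\cos\psi_2.
\]
We will use the following critical points of $U_0$.
\begin{itemize}
\item The synchronous state $\psi=0$ has Hessian $-2I$, and so unstable dimension $0$.
\item The points $\psi=\frac\pi2\sigma$ with $\sigma\in\{\pm1\}^3$ give four states. The Hessian is $\sigma\sigma^\top-I$, with eigenvalues $2,-1,-1$, so the unstable dimension is $1$.
\item For each $j$ the circle $\psi_k=0$, $\psi_l=\pi$ consists of critical points. The three circles cross at the three states $(\pi,0,0)$, $(0,\pi,0)$ and $(0,0,\pi)$.
\end{itemize}
Five of the twenty fixed points are thus already present. The remaining fifteen must come from the circles.

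\section{Solvable example --- the Cauchy network}\label{sec:cauchy}

The matrix $1/(j-k)$ is the off-diagonal part of the Lax matrix of the Calogero--Moser system~\cite{Moser}, and as in that theory it is natural to encode a state by a rational function. Let $N(x)=\prod_{j=1}^n(x-j)$. To $z\in\C^n$ we attach the polynomial $p$ of degree at most $d$ defined by
\begin{equation}\label{eq:p}
  \frac{p(x)}{N(x)}=\sum_{j=1}^n\frac{z_j}{x-j},\qquad\text{that is,}\qquad z_j=\frac{p(j)}{N'(j)}.
\end{equation}
To real vectors $c,\omega$ with $\sum_j\omega_j=0$ we attach
\begin{equation}\label{eq:W}
  W_{c,\omega}(x)=N(x)^2\sum_{j=1}^n\left(\frac{c_j}{(x-j)^2}+\frac{2\omega_j}{x-j}\right).
\end{equation}
By partial fractions, $(c,\omega)\mapsto W_{c,\omega}$ is a linear bijection onto the real polynomials of degree at most $2d$, and $c_j=W_{c,\omega}(j)/N'(j)^2$. We write $\bar p$ for the polynomial whose coefficients are conjugate to those of $p$, and put
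\begin{equation}\label{eq:Weps}
  \W_\eps(p)=p\bar p+\eps\Im(\bar pp')\qquad(x\in\R).
\end{equation}
This is a real polynomial of degree at most $2d$. Its coefficient of $x^{2d}$ is $|p_d|^2$, where $p_d$ is the coefficient of $x^d$ in $p$.

\begin{lem}\label{lem:dict}
Let $z_j=r_je^{i\theta_j}$. Then $\W_\eps(p)=W_{\tilde c,\tilde\omega}$, where
\[
  \tilde c_j=r_j^2-\eps\sum_{k\ne j}r_jr_k\frac{\sin(\theta_k-\theta_j)}{k-j},\qquad
  \tilde\omega_j=-\sum_{k\ne j}r_jr_k\left(\frac{\cos(\theta_k-\theta_j)}{k-j}+\eps\frac{\sin(\theta_k-\theta_j)}{(k-j)^2}\right).
\]
In particular, $(r,\theta)$ is a stationary solution of~\eqref{eq:phase}--\eqref{eq:amp} if and only if $\W_\eps(p)=W_{c,\omega}$.
\end{lem}

\begin{proof}
Put $\phi=p/N$. Since $N$ is real, $\W_\eps(p)/N^2=|\phi|^2+\eps\Im(\bar\phi\phi')$. For $x=j+t$ we have $\phi=z_j/t+g_j+h_jt+O(t^2)$, with
\[
  g_j=\sum_{k\ne j}\frac{z_k}{j-k},\qquad h_j=-\sum_{k\ne j}\frac{z_k}{(j-k)^2}.
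\]
Therefore
\[
  |\phi|^2=\frac{|z_j|^2}{t^2}+\frac{2\Re(\bar z_jg_j)}{t}+O(1),\qquad
  \Im(\bar\phi\phi')=\frac{\Im(\bar z_jg_j)}{t^2}+\frac{2\Im(\bar z_jh_j)}{t}+O(1).
\]
Comparing polar parts with~\eqref{eq:W} gives the formulas.
\end{proof}

For $\eps=0$ the fixed point problem is now the spectral factorization $p\bar p=W_{c,\omega}$. The unstable dimensions can be read off as well. We do not need this for the main theorems, but it explains how the Cauchy network behaves for generic parameters.

\begin{prop}\label{prop:index}
Suppose that $W_{c,\omega}$ has degree $2d$, is positive on $\R$, and has simple roots. Then the Cauchy network has exactly $2^d$ fixed points, one for each way of assigning to $p$ one root from every conjugate pair. They are nondegenerate, and the unstable dimension is the number of roots of $p$ in the lower half-plane.
\end{prop}

\begin{proof}
The count follows from Lemma~\ref{lem:dict}, which also shows that the $j$th component of the vector field is $\omega_j-\frac12\Res_{x=j}p\bar p/N^2$. Let $J$ be the Jacobian at a fixed point. Varying $\theta$ in a direction $\xi\in\R^n$ varies $p$ by $iq$, where $\deg q\le d$ and $q(j)=\xi_jp(j)$. The variation of $p\bar p$ vanishes at $1,\dots,n$, so
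\[
  i(q\bar p-p\bar q)=Ns
\]
for a real polynomial $s$ of degree less than $d$. As $p$ and $\bar p$ are coprime, $s=0$ only when $\xi$ is constant. Hence $\xi\mapsto s$ identifies $\R^n/\R\1$ with the real polynomials of degree less than $d$.

Let $\zeta_1,\dots,\zeta_d$ be the roots of $p$. The residues of $qs/(pN)$ sum to zero, so
\[
  \xi^\top J\xi=-\frac12\sum_{j=1}^n\frac{q(j)s(j)}{p(j)N'(j)}
  =\frac12\sum_{l=1}^d\frac{q(\zeta_l)s(\zeta_l)}{p'(\zeta_l)N(\zeta_l)}
  =\frac1{2i}\sum_{l=1}^d\frac{s(\zeta_l)^2}{p'(\zeta_l)\bar p(\zeta_l)}.
\]
In the basis $\bar p(x)/(x-\bar\zeta_k)$, the Hermitian extension of this form has the entries $1/(2i(\zeta_l-\bar\zeta_k))$. If both roots are in the upper half-plane, the entry is $-\frac12\int_0^\infty e^{i(\zeta_l-\bar\zeta_k)t}\,dt$. If both are in the lower half-plane, it is $\frac12\int_{-\infty}^0e^{i(\zeta_l-\bar\zeta_k)t}\,dt$. The form is thus negative definite on one subspace and positive definite on a complementary one, of the stated dimensions.
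\end{proof}

In this case the complex fixed points are the $\binom{2d}{d}$ ways to divide the roots of $W_{c,\omega}$ into two sets of size $d$, and only $2^d$ of them are real. The $\eps$ term is what allows all of them to be real.

\begin{example}\label{exa:two}
Let $n=2$ and $p=x-s-it$. Then $\W_\eps(p)=(x-s)^2+t^2+\eps t$. This equals $(x-\eta)(x-2\eta)$ when $s=3\eta/2$ and $t^2+\eps t+\eta^2/4=0$. There are two real solutions when $|\eta|<|\eps|$, and none when $|\eta|>|\eps|$. So it is not enough for the prescribed polynomial to have real roots: they must also be clustered on a scale below $\eps$. This differs from the case of real exponents treated in~\cite{MTV2}, where real roots suffice.
\end{example}

\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:four}}

The vector field is the gradient of $\sum_{j<k}\delta_{jk}\cos(\theta_j-\theta_k)+\omega\cdot\theta$. In the coordinates~\eqref{eq:psi} this function equals $2U_\eps$, where
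\begin{equation}\label{eq:Ueps}
  U_\eps(\psi)=\sum_{j=1}^3\Bigl[(1+j\eps^3)\cos\psi_k\cos\psi_l-\eps^2\sin\psi_k\sin\psi_l+\tfrac12\eps^3\psi_j\Bigr],
\end{equation}
and in each term $\{k,l\}$ is the complement of $j$. The gradient of $U_\eps$ is periodic. Fixed points are its zeros, and by Sylvester's law of inertia the unstable dimension is the number of positive eigenvalues of the Hessian of $U_\eps$ in any linear coordinates. We will use repeatedly that a nondegenerate critical point persists, with the same index, under a perturbation that is small in $C^2$ on a neighborhood of it. All error terms below are meant in $C^2$ on compact sets of the rescaled variables.

\subsubsection{The isolated points}

The five isolated critical points of $U_0$ listed in Section~\ref{sec:K4} are nondegenerate. They give one fixed point of unstable dimension $0$ and four of unstable dimension $1$.

\subsubsection{The circles}

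Fix $j$, let $k<l$ be the other two indices, and set
\[
  \psi_j=s,\qquad \psi_k=\eps^{3/2}Y,\qquad \psi_l=\pi+\eps^{3/2}Z.
\]
The terms of~\eqref{eq:Ueps} that contain sines are $O(\eps^{7/2})$. Expanding the others, we obtain
\[
  \eps^{-3}(U_\eps-\text{const})=\frac{1-\cos s}{2}Y^2+\frac{1+\cos s}{2}Z^2+(l-k)\cos s+\frac s2+O(\eps^{1/2}).
\]
The limit has critical points at $Y=Z=0$, $\sin s=1/(2(l-k))$. Since $l-k$ is $1$ or $2$, there are two values of $s$, and neither lies in $\pi\mathbb Z$. The Hessian at these points is diagonal, with entries $1-\cos s$, $1+\cos s$ and $-(l-k)\cos s$. The first two are positive, and the third has opposite signs at the two points. Each circle therefore gives one fixed point of unstable dimension $2$ and one of unstable dimension $3$.

\subsubsection{The crossings}

Fix $l$, let $j,k$ be the other two indices, and write $\psi_j=x$, $\psi_k=y$, $\psi_l=\pi+z$. Then
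\[
  U_0=-1+(1-\cos x)(1-\cos y)+(1-\cos z)(\cos x+\cos y).
\]
Put $x=\eps X$, $y=\eps Y$, $z=\eps^2Z$. Apart from constants, the only terms of $U_\eps-U_0$ that are not $O(\eps^5)$ are $-\eps^2\sin x\sin y$ and $\frac12\eps^3(x+y)$. Hence
\[
  \eps^{-4}(U_\eps-\text{const})=Z^2+\frac{X^2Y^2}{4}-XY+\frac{X+Y}{2}+O(\eps).
\]
The limit has a critical point at $Z=0$, $X=Y$ whenever
\[
  X^3-2X+1=(X-1)(X^2+X-1)=0.
\]
The eigenvalues of the Hessian there are $2$, $\frac32X^2-1$ and $1-\frac12X^2$. For $X=1$ all three are positive. For the other two roots $X^2=(3\pm\sqrt5)/2$, and exactly one eigenvalue is negative while the others are positive. Each crossing therefore gives one fixed point of unstable dimension $3$ and two of unstable dimension $2$.

\medskip
{\bf Proof of Theorem~\ref{thm:four}.} We have found $5+3\cdot2+3\cdot3=20$ nondegenerate fixed points, with the stated unstable dimensions. The five isolated states, the six points on the circles and the three crossings are fourteen different states, and the three fixed points near any one crossing are distinct after rescaling. So all twenty are distinct for small $\eps$. By Lemma~\ref{lem:bezout} there are no others.\hfill$\square$

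\medskip
{\bf Proof of Corollary~\ref{cor:growth}.} Take $q$ copies of the network in Theorem~\ref{thm:four} and, if $s>0$, the edge or triangle of Section~\ref{sec:triangle}. Identify one vertex from each, and add the frequencies at that vertex. In terms of the phases relative to the common vertex, the potential is a sum of functions of disjoint sets of variables. Its nondegenerate critical points are the products of those of the pieces, and there are $20^qB_{s+1}$ of them. They persist when the missing edges are given small positive weights.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:all}}

By scaling it will be enough to study $\W:=\W_1$. If $e^{ix}p(x)=u(x)+iv(x)$ for real $x$, with $u$ and $v$ real, then
\begin{equation}\label{eq:wronsk}
  \W(p)=\Im\Bigl(\overline{e^{ix}p}\,\bigl(e^{ix}p\bigr)'\Bigr)=uv'-u'v.
\end{equation}
We write $[x^k]f$ for the $k$th Taylor coefficient of $f$ at $0$.

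\subsubsection{The Pad\'e points}

\begin{lem}\label{lem:pade}
Let $m\ge0$. The complex polynomials $q$ of degree at most $m$ with $\Im(e^{ix}q(x))=O(x^{2m+1})$ form a real line $\R q_m$. The polynomial $q_m$ has degree exactly $m$, the value $q_m(0)$ is real and nonzero, and $\Im(e^{ix}q_m)$ vanishes at $0$ to order exactly $2m+1$.
\end{lem}

\begin{proof}
The map $q\mapsto\Im(e^{ix}q)$ is a real-linear bijection onto the space $E_m$ of real solutions of $(\partial_x^2+1)^{m+1}y=0$. A solution is determined by its first $2m+2$ Taylor coefficients, and these are arbitrary. So the solutions that are $O(x^{2m+1})$ form a line, and no nonzero solution is $O(x^{2m+2})$. Clearly $q_m(0)$ is real. For $m=0$ we have $q_0=1$. For $m\ge1$, if $\deg q_m<m$ or $q_m(0)=0$, then $q_m$ or $q_m/x$ gives a nonzero element of $E_{m-1}$ that is $O(x^{2m})$, which is impossible.
\end{proof}

Scale $q_m$ so that its leading coefficient has modulus one. For $a=0,\dots,d$, put
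\[
  P_a=x^aq_{d-a},\qquad b=2d+1-a.
\]
Then $P_a$ has degree $d$ and vanishes at $0$ to order exactly $a$. The real and imaginary parts of $e^{ix}P_a$ vanish at $0$ to orders exactly $a$ and $b$, and $a<b$. Call their first nonzero Taylor coefficients $u_*$ and $v_*$.

\subsubsection{Local coordinates}

Fix $a$, and let $\mathcal P_a$ be the set of polynomials of degree $d$ that have the same leading coefficient as $P_a$. It is a real affine space of dimension $2d$. For $p\in\mathcal P_a$ near $P_a$ write $e^{ix}p=u_p+iv_p$, and define
\[
  \tilde v_p=v_p-\frac{[x^a]v_p}{[x^a]u_p}\,u_p,\qquad
  \lambda_k=[x^k]u_p\quad(0\le k<a),\qquad
  \mu_k=[x^k]\tilde v_p\quad(0\le k<b,\ k\ne a).
\]
Note that $[x^a]\tilde v_p=0$. There are $a+b-1=2d$ functions $\lambda_k,\mu_k$, and all of them vanish at $P_a$.

\begin{lem}\label{lem:chart}
The functions $(\lambda,\mu)$ are real-analytic coordinates on $\mathcal P_a$ near $P_a$.
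\end{lem}

\begin{proof}
Let $\dot p$, a polynomial of degree less than $d$, lie in the kernel of the derivative of $(\lambda,\mu)$ at $P_a$. Write $e^{ix}P_a=u+iv$ and $e^{ix}\dot p=\dot u+i\dot v$. Since $[x^a]v=0$, the derivative of $\tilde v_p$ in the direction $\dot p$ is $\dot v-\tau u$, with $\tau=[x^a]\dot v/u_*\in\R$. The assumption therefore says that
\[
  \dot u=O(x^a),\qquad \dot v-\tau u=O(x^b).
\]
Let $q=\dot p-i\tau P_a$, so that $e^{ix}q=(\dot u+\tau v)+i(\dot v-\tau u)$. Both parts are $O(x^a)$, so $q=x^a\tilde q$ with $\deg\tilde q\le d-a$. Moreover $\Im(e^{ix}\tilde q)=O(x^{b-a})$, and $b-a=2(d-a)+1$. By Lemma~\ref{lem:pade}, $q=\sigma P_a$ for some $\sigma\in\R$. Thus $\dot p=(\sigma+i\tau)P_a$, and comparing degrees gives $\dot p=0$. The inverse function theorem finishes the proof.
\end{proof}

\subsubsection{Splitting the Pad\'e points}

\begin{prop}\label{prop:real}
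For all sufficiently small $\rho>0$, the equation
\begin{equation}\label{eq:target}
  \W(p)=\prod_{m=1}^{2d}(x-m\rho)
\end{equation}
has exactly $\binom{2d}{d}$ monic solutions $p$ of degree $d$. At each of them, the derivative of $\W$ is injective on the polynomials of degree less than $d$.
\end{prop}

\begin{proof}
Fix $a$, and rescale the coordinates of Lemma~\ref{lem:chart} by
\[
  \lambda_k=u_*\rho^{a-k}\hat\lambda_k,\qquad \mu_k=v_*\rho^{b-k}\hat\mu_k.
\]
For $(\hat\lambda,\hat\mu)$ in a bounded set and $\rho$ small, this defines $p\in\mathcal P_a$, and $p=P_a$ when $\rho=0$. Term by term in the Taylor series, the functions $\rho^{-a}u_p(\rho y)$ and $\rho^{-b}\tilde v_p(\rho y)$ extend analytically in $(\rho,\hat\lambda,\hat\mu,y)$ to $\rho=0$. There they equal $u_*\hat u(y)$ and $v_*\hat v(y)$, where
\[
  \hat u(y)=y^a+\sum_{k<a}\hat\lambda_ky^k,\qquad
  \hat v(y)=y^b+\sum_{k<b,\ k\ne a}\hat\mu_ky^k.
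\]
Replacing $v_p$ by $\tilde v_p$ does not change the Wronskian~\eqref{eq:wronsk}. Since $a+b-1=2d$, the function $\rho^{-2d}\W(p)(\rho y)$ is also analytic at $\rho=0$, with value
\[
  u_*v_*\,(\hat u\hat v'-\hat u'\hat v)(y).
\]

Now consider the $2d$ equations $\rho^{-2d}\W(p)(m\rho)=0$, for $m=1,\dots,2d$, in the $2d$ real unknowns $(\hat\lambda,\hat\mu)$. By Lemma~\ref{lem:shapiro}, at $\rho=0$ they have $\binom{2d}{a}-\binom{2d}{a-1}$ real solutions with nonsingular Jacobian. By the implicit function theorem, these continue to distinct solutions with nonsingular Jacobian for small $\rho>0$. For $p\in\mathcal P_a$ the polynomial $\W(p)$ is monic of degree $2d$, so each of these solutions satisfies~\eqref{eq:target}.

Multiplying $p$ by a constant of modulus one does not change $\W(p)$, so we may make the solutions monic. Those obtained from $a$ then converge, as $\rho\to0$, to a polynomial that vanishes at $0$ to order exactly $a$. Different values of $a$ therefore give different solutions when $\rho$ is small. In total we have
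\[
  \sum_{a=0}^d\left[\binom{2d}{a}-\binom{2d}{a-1}\right]=\binom{2d}{d}
\]
solutions. They are nondegenerate zeros in $\C\P^d$ of $2d$ Hermitian forms in $p$, namely the coefficients of $1,x,\dots,x^{2d-1}$ in $\W(p)-|p_d|^2\prod_m(x-m\rho)$. By Lemma~\ref{lem:bezout} there are no others.
\end{proof}

{\bf Proof of Theorem~\ref{thm:all}.} Fix $\rho$ as in Proposition~\ref{prop:real}, and define $c(\eps)$ and $\omega(\eps)$ by
\begin{equation}\label{eq:params}
  W_{c(\eps),\omega(\eps)}(x)=\prod_{m=1}^{2d}(x-m\rho\eps).
\end{equation}
They are polynomials in $\eps$, and $c_j(0)=(j^d/N'(j))^2>0$. The final sentence of the theorem follows from the analytic dependence in Definition~\ref{def:cauchy}.

For the first statement, let $\eps=0$ and rescale the variables of Definition~\ref{def:complex} by $\sqrt{c_j(0)}$. In the notation of Lemma~\ref{lem:dict}, the equations~\eqref{eq:herm} then say that $(\tilde c,\tilde\omega)$ is a scalar multiple of $(c(0),\omega(0))$. That is, $p\bar p$ is a multiple of $x^{2d}$. The complex fixed points are therefore the pairs of nonzero polynomials $p,q$ of degree at most $d$, up to scalars, whose product is a multiple of $x^{2d}$. The only such pair is $p=q=x^d$. It is real, and by Lemma~\ref{lem:bezout} its multiplicity is $\binom{2d}{d}$.

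For the second statement, let $\eps\ne0$. For a monic $p$ of degree $d$, put $p_\eps(x)=\eps^dp(x/\eps)$. Then
\[
  \W_\eps(p_\eps)(x)=\eps^{2d}\,\W(p)(x/\eps).
\]
By Proposition~\ref{prop:real}, the equation $\W_\eps(P)=W_{c(\eps),\omega(\eps)}$ has exactly $\binom{2d}{d}$ monic solutions $P=p_\eps$ of degree $d$. Comparing coefficients of $x^{2d}$ shows that every solution of degree at most $d$ is one of these times a constant of modulus one.

Each $p_\eps$ tends to $x^d$ as $\eps\to0$. Hence the amplitudes $r_j=|p_\eps(j)/N'(j)|$ tend to $\sqrt{c_j(0)}$, and for small $\eps$ they lie on the branch $r=r(\theta)$ of Definition~\ref{def:cauchy}. By Lemma~\ref{lem:dict}, the phases of $p_\eps(j)/N'(j)$ form a fixed point of the perturbed Cauchy network, and every fixed point arises in this way. Since $\theta$ determines $r$, and so determines the polynomial, different monic solutions give different fixed points.

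It remains to check nondegeneracy. Let $\xi$ lie in the kernel of the Jacobian at the fixed point belonging to $p_\eps$. Vary $\theta$ in the direction $\xi$, keeping $r=r(\theta)$, and let $\dot p$ be the resulting variation of the polynomial. Then $\tilde c$ is constant and $\tilde\omega$ is constant to first order, so $\dot p$ lies in the kernel of the derivative of $\W_\eps$. Write $\dot p=(\sigma+i\tau)p_\eps+\dot p_0$, with $\sigma,\tau\in\R$ and $\deg\dot p_0<d$. The coefficient of $x^{2d}$ gives $\sigma=0$. The direction $ip_\eps$ lies in the kernel, hence so does $\dot p_0$, and Proposition~\ref{prop:real} gives $\dot p_0=0$. Thus $\dot z=i\tau z$, which means that $\xi=\tau\1$.\hfill$\square$

\appendix
\section{Classical lemmas}

The first lemma is the Baillieul--Byrnes bound in the form that we use.

\begin{lem}\label{lem:bezout}
The common zero set of $2d$ bilinear forms on $\C\P^d\times\C\P^d$ has at most $\binom{2d}{d}$ irreducible components. If it is finite, the multiplicities of its points sum to $\binom{2d}{d}$. Consequently, $2d$ Hermitian forms have at most $\binom{2d}{d}$ nondegenerate common zeros in $\C\P^d$, and if they have this many then they have no other common zeros.
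\end{lem}

\begin{proof}
The zero set is a linear section of the Segre variety, which is smooth of dimension $2d$ and degree $\binom{2d}{d}$. The first two statements are B\'ezout's theorem; see~\cite[\S8.4 and Example~12.3.1]{Fulton}. A common zero $z$ of the Hermitian forms gives the zero $(z,\bar z)$ of the associated bilinear forms. If the real Jacobian at $z$ is nonsingular, then so is its complexification, and $(z,\bar z)$ is an isolated zero.
\end{proof}

The second lemma is the case of two polynomials of the conjecture of B.~and M.~Shapiro. Reality in this case is due to Eremenko and Gabrielov~\cite{EG}. Reality and transversality for all Schubert cells were proved by Mukhin, Tarasov and Varchenko~\cite{MTV}. The earlier work of Sottile~\cite{Sottile} obtained real solutions by clustering the prescribed roots, an idea on which Proposition~\ref{prop:real} also relies.

\begin{lem}[\cite{EG,MTV}]\label{lem:shapiro}
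Let $0\le a<b$, let $M=a+b-1$, and let $y_1,\dots,y_M$ be distinct real numbers. Consider pairs of monic complex polynomials $\hat u,\hat v$ of degrees $a$ and $b$ such that $\hat v$ has no term of degree $a$. The $M$ equations
\[
  (\hat u\hat v'-\hat u'\hat v)(y_m)=0,\qquad m=1,\dots,M,
\]
in the $M$ free coefficients have exactly $\binom{M}{a}-\binom{M}{a-1}$ solutions. All of them are real, and the Jacobian is nonsingular at each.
\end{lem}

\begin{thebibliography}{99}

\bibitem{BDF}
J.~C. Bronski, L.~DeVille, and T.~Ferguson.
\newblock Graph homology and stability of coupled oscillator networks.
\newblock arXiv:1508.01507, 2015.

\bibitem{BB}
J.~Baillieul and C.~I. Byrnes.
\newblock Geometric critical point analysis of lossless power system models.
\newblock {\em IEEE Trans. Circuits and Systems}, 29(11):724--737, 1982.

\bibitem{MMN}
D.~K. Molzahn, D.~Mehta, and M.~Niemerg.
\newblock Toward topologically based upper bounds on the number of power flow solutions.
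\newblock In {\em Proc. American Control Conference}, 2016.

\bibitem{CHHM}
O.~Coss, J.~D. Hauenstein, H.~Hong, and D.~K. Molzahn.
\newblock Locating and counting equilibria of the {K}uramoto model with rank-one coupling.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2(1):45--71, 2018.

\bibitem{LSY}
T.-Y. Li, T.~Sauer, and J.~A. Yorke.
\newblock Numerical solution of a class of deficient polynomial systems.
\newblock {\em SIAM J. Numer. Anal.}, 24(2):435--451, 1987.

\bibitem{CMMN}
T.~Chen, J.~Mare\v{c}ek, D.~Mehta, and M.~Niemerg.
\newblock Three formulations of the {K}uramoto model as a system of polynomial equations.
\newblock arXiv:1603.05905, 2016.

\bibitem{CDM}
T.~Chen, R.~Davis, and D.~Mehta.
\newblock Counting equilibria of the {K}uramoto model using birationally invariant intersection index.
\newblock {\em SIAM J. Appl. Algebra Geom.}, 2(4):489--507, 2018.

\bibitem{HHS}
K.~Harris, J.~D. Hauenstein, and A.~Szanto.
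\newblock Smooth points on semi-algebraic sets.
\newblock {\em J. Symbolic Comput.}, 116, 2023.

\bibitem{LZBL}
J.~Lindberg, A.~Zachariah, N.~Boston, and B.~Lesieutre.
\newblock The distribution of the number of real solutions to the power flow equations.
\newblock {\em IEEE Trans. Power Systems}, 38, 2023.

\bibitem{DCJ}
R.~Delabays, T.~Coletta, and P.~Jacquod.
\newblock Multistability of phase-locking in equal-frequency {K}uramoto models on planar graphs.
\newblock arXiv:1609.02359, 2016.

\bibitem{MTW}
D.~Manik, M.~Timme, and D.~Witthaut.
\newblock Cycle flows and multistability in oscillatory networks.
\newblock arXiv:1611.09825, 2016.

\bibitem{JHSB}
S.~Jafarpour, E.~Y. Huang, K.~D. Smith, and F.~Bullo.
\newblock Flow and elastic networks on the $n$-torus: geometry, analysis, and computation.
\newblock arXiv:1901.11189, 2019.

\bibitem{AGV}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko.
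\newblock {\em Singularities of Differentiable Maps}, volume~1.
\newblock Birkh\"auser, 1985.

\bibitem{Sottile}
F.~Sottile.
\newblock The special {S}chubert calculus is real.
\newblock {\em Electron. Res. Announc. Amer. Math. Soc.}, 5:35--39, 1999.

\bibitem{EG}
A.~Eremenko and A.~Gabrielov.
\newblock Rational functions with real critical points and the {B}. and {M}. {S}hapiro conjecture in real enumerative geometry.
\newblock {\em Ann. of Math.}, 155(1):105--129, 2002.

\bibitem{MTV}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock Schubert calculus and representations of the general linear group.
\newblock {\em J. Amer. Math. Soc.}, 22(4):909--940, 2009.

\bibitem{Moser}
J.~Moser.
\newblock Three integrable {H}amiltonian systems connected with isospectral deformations.
\newblock {\em Adv. Math.}, 16:197--220, 1975.

\bibitem{MTV2}
E.~Mukhin, V.~Tarasov, and A.~Varchenko.
\newblock On reality property of {W}ronski maps.
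\newblock {\em Confluentes Math.}, 1(2):225--247, 2009.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer, second edition, 1998.

\end{thebibliography}

\end{document}
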